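\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ch{{\mathcal H}}
\def\co{{\mathcal O}}
\def\cs{{\mathcal S}}
\def\fp{{\mathfrak p}}
\def\oqm{{\mathcal O}_q(M_{mn}(K))}
\def\wt{\widetilde}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bR{{\mathbf R}}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fract}{Fract}

\title{Torus-invariant prime factors of\\ quantum nilpotent algebras are maximal orders}
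\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the factor of any quantum nilpotent algebra by any torus-invariant prime ideal is a maximal order and is Cohen-Macaulay. For quantum matrices we also remove all restrictions on the parameter: over any field and for any nonzero $q$, the quantum minors that correspond to the vanishing minors of a totally nonnegative matrix define a factor which is a domain, a maximal order and AS-Cohen-Macaulay. Generalised quantum determinantal rings are special cases. The proof is an induction in which one fraction at a time is adjoined to a maximal order.
\end{abstract}

\section{Introduction}

Let $K$ be a field and let $q\in K^*$. Each quantum minor $\gamma$ of the quantum matrix algebra $\oqm$ gives a generalised quantum determinantal ring $\oqm_\gamma$, in which the quantum minors that are not above $\gamma$ are set to zero. Lenagan and Rigal proved in \cite{lr-gen} that these rings are maximal orders, following their work on quantum determinantal rings in \cite{lr-max} and \cite{lr-qsch}.

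These rings are a small part of a natural family. If $q$ is not a root of unity, they are factors of $\oqm$ by prime ideals invariant under the standard torus. Such primes correspond to Cauchon diagrams \cite{cau2}, and to the cells of totally nonnegative matrices \cite{gll}. For $4\times4$ matrices there are $6902$ of them, while there are only $69$ choices of $\gamma$. Quantum matrices, in turn, are one example of a quantum nilpotent algebra. Other examples are generic multiparameter quantum matrices and the quantum Schubert cell algebras of all symmetrisable Kac-Moody algebras.

We prove two theorems. The first, Theorem~\ref{thm-qna}, says that \emph{every factor of a quantum nilpotent algebra by a torus-invariant prime ideal is a maximal order and a Cohen-Macaulay module}. The definition of a quantum nilpotent algebra excludes roots of unity, whereas the theorem of \cite{lr-gen} allows them. The second result, Theorem~\ref{thm-tnn}, deals with this: \emph{for every field $K$, every $q\in K^*$ and every totally nonnegative real $m\times n$ matrix $X$, the factor of $\oqm$ by the quantum analogues of the minors vanishing at $X$ is a domain, a maximal order and AS-Cohen-Macaulay}. It contains the theorem of \cite{lr-gen}, see Corollary~\ref{cor-gamma}.

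The closest earlier results, besides those above, are the following. The AS-Cohen-Macaulay property of $\oqm_\gamma$ comes from the theory of straightening laws, see \cite{lr-qasl} and \cite[Section 5]{lr-gen}. Rigal and Zadunaisky studied quantum Richardson varieties in the grassmannian by toric degeneration \cite{rz1}. They also showed that quantum Schubert varieties in flag varieties are AS-Cohen-Macaulay maximal orders when $q$ is not a root of unity \cite{rz2}. Those two papers concern homogeneous coordinate rings, which we do not treat. For $q=1$, the rings in our second theorem belong to affine pieces of positroid varieties, which are known to be normal and Cohen-Macaulay \cite{kls}. At roots of unity, ideals attached to Cauchon diagrams are studied in \cite{llr-roots}, with a view to PI degrees. We know of no earlier proof of either theorem, even for the torus-invariant primes of generic quantum matrices.

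The method needs neither a straightening law nor a toric degeneration. An invariant prime of $A[x;\sigma,\delta]$ determines two invariant primes of $A$, namely its contraction and its ideal of leading coefficients, and we pass information upwards from both. The analysis of invariant primes on which this rests is due to Goodearl and Letzter \cite{gle} and Cauchon \cite{cau1}; see also \cite{gla}. In commutative algebra, the same pair of ideals appears in the geometric vertex decompositions of Knutson, Miller and Yong \cite{kmy}, and our Cohen-Macaulay argument parallels that of Klein and Rajchgot \cite{kr}. The main new steps are the criterion for a maximal order in Proposition~\ref{prop-key} and the specialisation argument of Section~\ref{sec-spec}.

\section{Basic definitions}

Let $B$ be a noetherian domain with division ring of fractions $F$. A \emph{fractional ideal} is a nonzero $B$-subbimodule $J$ of $F$ such that $aJ\subseteq B$ and $Jb\subseteq B$ for some nonzero $a,b\in B$. Set
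\[
O_l(J)=\{f\in F\mid fJ\subseteq J\},\qquad O_r(J)=\{f\in F\mid Jf\subseteq J\}.
\]
We use the following standard facts.

\begin{itemize}
\item[(M1)] $B$ is a \emph{maximal order} if and only if $O_l(J)=O_r(J)=B$ for all nonzero ideals $J$. The same equalities then hold for all fractional ideals \cite[5.1.4]{mcr}.
\item[(M2)] If $B$ is a maximal order and $J$ is a fractional ideal, then $fJ\subseteq B$ if and only if $Jf\subseteq B$. Indeed, by (M1), each condition is equivalent to $JfJ\subseteq J$.
\item[(M3)] If $B$ is a maximal order, so are $B[x;\sigma,\delta]$ and $B[y^{\pm1};\sigma]$ \cite[V.2.5 and IV.2.1]{mr}.
\item[(M4)] An ideal of $B$ extends to a two-sided ideal of any Ore localisation of $B$ \cite[2.1.16]{mcr}. If the ideal is completely prime and misses the Ore set, then its extension is completely prime and contracts back to it.
\end{itemize}

Here and below, $\sigma$ is an automorphism and $xb=\sigma(b)x+\delta(b)$. Coefficients of skew polynomials are written on the left. For an ideal $P$ of a skew polynomial ring, $\lc(P)$ is the set consisting of $0$ and the leading coefficients of the nonzero elements of $P$.

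We work with $K$-algebras of the form
\begin{equation}\label{eq-ioe}
R=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N],\qquad \sigma_k(x_j)\in K^*x_j\quad(j<k).
\end{equation}
The subalgebra generated by $x_1,\dots,x_k$ is denoted by $R_k$. We put $R_0=K$, $\sigma_1={\rm id}$ and $\delta_1=0$. Three facts about dimension are needed.

\begin{itemize}
\item[(D1)] If $\sigma$ stabilises a finite dimensional generating subspace of a $K$-algebra $B$, then $B[x;\sigma,\delta]$ and $B[y^{\pm1};\sigma]$ have Gelfand-Kirillov dimension $\gkdim B+1$. See \cite[Lemma 2.3]{lr-qsch} and \cite{kl}.
\item[(D2)] A proper factor of a noetherian domain $C$ has Gelfand-Kirillov dimension at most $\gkdim C-1$ \cite[Proposition 3.15]{kl}.
\item[(D3)] For each nonzero finitely generated $R$-module $V$, the least $i$ with $\Ext^i_R(V,R)\neq0$ is $N-\gkdim V$. Indeed, giving the $x_k$ rapidly increasing positive degrees filters $R$ with a quantum affine space as associated graded ring, so $R$ is Auslander-regular and Cohen-Macaulay; see \cite{gtl} and \cite{gla}.
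\end{itemize}

We call a factor $R/P$ a \emph{Cohen-Macaulay module} if, on both sides,
\[
\Ext^i_R(R/P,R)=0\quad\text{for all } i\neq N-\gkdim(R/P).
\]
By (D3), this holds once $\pd_R(R/P)\le N-\gkdim(R/P)$ on both sides. Suppose that $R$ is graded with the $x_k$ homogeneous of positive degree, and that $P$ is a graded ideal. Then $R$ is AS-regular, and local duality (\cite{ye}, \cite[Section 8]{az}) turns the displayed condition into the vanishing of all but one of the local cohomology modules of $R/P$. In other words, $R/P$ is then \emph{AS-Cohen-Macaulay}.

\begin{definition}[\cite{llr-ufd}]
An algebra $R$ as in \eqref{eq-ioe} is a \emph{quantum nilpotent algebra}, or \emph{CGL extension}, if a torus $\ch=(K^*)^r$ acts rationally on $R$ by automorphisms in such a way that, for each $k$:

(i) $x_k$ is an $\ch$-eigenvector;

(ii) $\delta_k$ is locally nilpotent;

(iii) some $h_k\in\ch$ acts as $\sigma_k$ on $R_{k-1}$ and satisfies $h_k(x_k)=\lambda_kx_k$, where $\lambda_k$ is not a root of unity.

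An \emph{$\ch$-prime} is an $\ch$-invariant prime ideal.
\end{definition}

Applying $h_k$ to the commutation rule for $x_k$ gives $\sigma_k\delta_k=\lambda_k\delta_k\sigma_k$. We recall two results on quantum nilpotent algebras.

\begin{itemize}
\item[(Q1)] The $\ch$-primes of each $R_k$ are completely prime; see \cite{gle} or \cite[II.5.12]{bg}.
\item[(Q2)] (\cite[Section 2]{cau1}) Write $R_k=A[x;\sigma,\delta]$ and $\lambda=\lambda_k$. The powers of $x$ form an Ore set in $R_k$. There is an isomorphism $\theta:A[y^{\pm1};\sigma]\to R_k[x^{-1}]$ with $\theta(y)=x$ and
\[
\theta(a)=\sum_{l\ge0}\frac{(1-\lambda)^{-l}}{(1)_\lambda\cdots(l)_\lambda}\,\delta^l\sigma^{-l}(a)\,x^{-l}\qquad(a\in A),
\]
where $(l)_\lambda=1+\lambda+\dots+\lambda^{l-1}$. The formula shows that $\theta$ is $\ch$-equivariant, when $y$ is given the eigenvalue of $x$.
\end{itemize}

The algebra $\oqm$ has generators $x_{ij}$, for $1\le i\le m$ and $1\le j\le n$. For $i<r$ and $j<s$, its relations are
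\[
x_{ij}x_{is}=qx_{is}x_{ij},\qquad x_{ij}x_{rj}=qx_{rj}x_{ij},\qquad x_{is}x_{rj}=x_{rj}x_{is},
\]
\[
x_{ij}x_{rs}-x_{rs}x_{ij}=(q-q^{-1})x_{is}x_{rj},
\]
the first two being imposed in every row and every column. The \emph{quantum minor} on rows $i_1<\dots<i_l$ and columns $j_1<\dots<j_l$ is $\sum_{w\in S_l}(-q)^{\ell(w)}x_{i_1j_{w(1)}}\cdots x_{i_lj_{w(l)}}$.

With its generators in lexicographic order, $\oqm$ has the form \eqref{eq-ioe}. If $q$ is not a root of unity, it is a quantum nilpotent algebra for the torus $\ch=(K^*)^{m+n}$ that scales rows and columns, and every $\lambda_k$ is $q^{-2}$. A real matrix is \emph{totally nonnegative} if all of its minors are nonnegative. The next two results hold over any field when $q$ is not a root of unity.

\begin{itemize}
\item[(Q3)] (\cite{gll}) A family of quantum minors is the set of all quantum minors in some $\ch$-prime of $\oqm$ if and only if the corresponding family of minors is the set of all minors vanishing at some totally nonnegative $m\times n$ matrix.
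\item[(Q4)] (\cite{cas}; see also \cite[Section 6.2]{lln}) The quantum minors in an $\ch$-prime of $\oqm$ form a Gr\"obner basis for it as a right ideal, with respect to the matrix lexicographic order on ordered monomials.
\end{itemize}

\section{Adjoining a fraction to a maximal order}\label{sec-fraction}

In this section, $B$ is a noetherian domain which is a maximal order in $F=\Fract B$, and $C=B[x;\sigma,\delta]$. We fix a nonzero element $d\in F$ such that
\begin{equation}\label{eq-d}
db=\sigma(b)d+\delta(b)\qquad(b\in B).
\end{equation}
Let $S$ be the subring of $F$ generated by $B$ and $d$. Sending $x$ to $d$ gives a surjection $C\to S$, whose kernel we denote by $P$. Thus $S$ is a noetherian domain with $\Fract S=F$, and $P\cap B=0$.

Set $M=B+Bd=B+dB$. By \eqref{eq-d},
\[
M^l=\sum_{i\le l}Bd^i=\sum_{i\le l}d^iB\qquad(l\geq0),
\]
where $M^0=B$, and $S$ is the union of the $M^l$. Each $M^l$ is finitely generated on both sides, and so is a fractional ideal. By (M2), we may define a nonzero ideal of $B$ by
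\[
I:=\{f\in F\mid fM\subseteq B\}=\{f\in F\mid Mf\subseteq B\}.
\]
Explicitly, $I=\{b\in B\mid bd\in B\}=\{b\in B\mid db\in B\}$. Note that $I^lM^l\subseteq B$ for all $l$. Since \eqref{eq-d} can be rewritten as $bd=d\sigma^{-1}(b)-\delta\sigma^{-1}(b)$, the whole situation is preserved on passing to opposite rings, with the same ideal $I$.

Our first lemma is a skew version of a classical fact about integrally closed domains, for which see \cite{rat}.

\begin{lemma}\label{lem-kernel}
Set $U=\{bx-bd\mid b\in I\}\subseteq C$. Then:

(i) $\lc(P)=I$ and $P=\bigoplus_{l\ge0}Ux^l$;

(ii) $U$ is a right $B$-module, isomorphic to $I$ with its action twisted by $\sigma$, and $P\cong U\otimes_BC$ as right $C$-modules;

(iii) $B\cap Sd=Id$.
\end{lemma}

\begin{proof}
(i) Clearly $U\subseteq P$. Let $p\in P$ be nonzero, of degree $l$ and with leading coefficient $b$. Then $l\ge1$ and $bd^l\in M^{l-1}$. As $M^l=d^lB+M^{l-1}$, it follows that
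\[
(bM)M^{l-1}=bM^l\subseteq M^{l-1}.
\]
By (M1), $bM\subseteq B$; that is, $b\in I$. Now $p-(bx-bd)x^{l-1}$ is an element of $P$ of smaller degree, and induction gives $P=\sum_l Ux^l$. The sum is direct, by comparison of degrees.

(ii) For $c\in B$, we have $(bx-bd)c=b\sigma(c)x-b\sigma(c)d$, by \eqref{eq-d}. This gives the first claim. The second follows from (i), as $C$ is a free left $B$-module on the powers of $x$.

(iii) Certainly $Id\subseteq B\cap Sd$. If $b\in B\cap Sd$, then $b-px\in P$ for some $p\in C$. So $b$ is the constant term of an element of $P$, and (i) shows that $b\in Id$.
\end{proof}

\begin{lemma}\label{lem-torsion}
If $s\in S$ and $I^ls\subseteq Sd$ for some $l\geq1$, then $s\in Sd$.
\end{lemma}

\begin{proof}
By induction on $l$, it is enough to treat $l=1$. Since $S=B+Sd$, we may also assume that $s\in B$. Then $Is\subseteq B\cap Sd=Id$, by Lemma~\ref{lem-kernel}(iii). Hence $sd^{-1}\in O_r(I)=B$, and $s\in Bd$.
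\end{proof}

\begin{proposition}\label{prop-key}
Suppose that the powers of $d$ form an Ore set in $S$ and that $S[d^{-1}]$ is a maximal order. Then $S$ is a maximal order.
\end{proposition}

\begin{proof}
Let $J$ be a nonzero ideal of $S$ and let $f\in O_l(J)$. By (M1) and left-right symmetry, it suffices to show that $f\in S$.

By (M4), $JS[d^{-1}]$ is a nonzero ideal of $S[d^{-1}]$. It is stable under left multiplication by $f$, and so $f\in S[d^{-1}]$.

Next, $J_0=J\cap B$ is a nonzero ideal of $B$, because $J\subseteq\Fract B$. Write $J_0=a_1B+\dots+a_uB$. The elements $fa_i$ lie in $S$, and so all lie in $M^l$ for some $l\geq1$. Therefore $I^lfJ_0\subseteq B$. Also $I^lfJ_0\subseteq J$. Thus $I^lfJ_0\subseteq J_0$, and (M1) for $B$ gives
\[
I^lf\subseteq B.
\]

Write $f=sd^{-e}$, with $s\in S$ and $e\ge0$ as small as possible. If $e\geq1$, then $I^ls\subseteq Bd^e\subseteq Sd$. Lemma~\ref{lem-torsion} then gives $s\in Sd$, contradicting the choice of $e$. So $e=0$ and $f\in S$.
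\end{proof}

The next lemma will be used to identify $I$ after specialisation.

\begin{lemma}\label{lem-identify}
Suppose that $d\notin B$. If $J$ is a nonzero prime ideal of $B$ with $J\subseteq I$, then $J=I$.
\end{lemma}

\begin{proof}
The set $JM$ is an ideal of $B$, and $(JM)I=J(MI)\subseteq J$. If $I\not\subseteq J$, then $JM\subseteq J$, as $J$ is prime. This gives $d\in O_r(J)=B$, a contradiction.
\end{proof}

\begin{example}
Let $C={\mathcal O}_q(M_{22}(K))$, with $x=x_{22}$, and let $B$ be the quantum affine space generated by $x_{11},x_{12},x_{21}$. Take $d=qx_{11}^{-1}x_{12}x_{21}$. Then $I=x_{11}B$, and $P$ is generated by the quantum determinant. In $S[d^{-1}]$ we can solve for $x_{11}$, and we find that $S[d^{-1}]\cong(B/I)[y^{\pm1};\sigma]$. So the maximal order property passes to $S$ from the two simpler algebras $B$ and $B/I$. The next section turns this pattern into an induction.
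\end{example}

\section{Admissible families of ideals}

Let $R$ be as in \eqref{eq-ioe}. When $k$ is fixed, we write $A=R_{k-1}$ and $R_k=A[x;\sigma,\delta]$. For an ideal $P$ of $R_k$, we set
\[
P_0=P\cap A,\qquad B=A/P_0,\qquad S=R_k/P,
\]
and we let $d$ be the image of $x$ in $S$. If $P_0$ is stable under $\sigma$ and $\delta$, we also set
\[
C=R_k/P_0R_k=B[x;\sigma,\delta],\qquad \overline P=P/P_0R_k.
\]
In this case $\lc(\overline P)=\lc(P)/P_0$.

\begin{definition}\label{def-adm}
For $0\le k\le N$, let $\cs_k$ be a set of completely prime ideals of $R_k$. The family $(\cs_k)$ is \emph{admissible} if the following holds whenever $k\ge1$ and $P\in\cs_k$. The ideal $P_0$ belongs to $\cs_{k-1}$ and is stable under $\sigma$ and $\delta$, and $P$ is of one of three types:

(a) $P=P_0R_k$;

(b) $d=0$;

(c) $d$ is a nonzero element of $\Fract B$, its powers form an Ore set in $S$, the set $Q=\lc(P)$ is a $\sigma$-stable member of $\cs_{k-1}$, and $S[d^{-1}]\cong(A/Q)[y^{\pm1};\sigma]$ as $K$-algebras.
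\end{definition}

\begin{proposition}\label{prop-adm}
If $(\cs_k)$ is admissible and $P\in\cs_k$, then $R_k/P$ is a maximal order and a Cohen-Macaulay $R_k$-module.
\end{proposition}

\begin{proof}
We show by induction on $k$ that $S=R_k/P$ is a maximal order and that
\[
\pd_{R_k}S\le k-\gkdim S.
\]
We use right modules. The proof for left modules is the same, by the symmetry noted in Section~\ref{sec-fraction}. The case $k=0$ is trivial.

Let $k\ge1$, and set $g=\gkdim B$ and $c=k-1-g$. By induction, $B$ is a maximal order and $\pd_AB\le c$. As $R_k$ is free over $A$, we have $\pd_{R_k}(V\otimes_AR_k)\le\pd_AV$ for each right $A$-module $V$. In particular, $\pd_{R_k}C\le c$. Also, $\gkdim C=g+1$, by (D1). If $P$ is of type (a), then $S=C$, and (M3) finishes the proof.

For the other two types, $S$ contains $B$ and is a proper factor of the domain $C$. Hence $\gkdim S=g$, by (D2). In view of the exact sequence
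\[
0\longrightarrow\overline P\longrightarrow C\longrightarrow S\longrightarrow0,
\]
the required bound $\pd_{R_k}S\le c+1$ will follow from $\pd_{R_k}\overline P\le c$.

For type (b), $S=B$ is a maximal order and $\overline P=xC\cong C$, so we are done.

For type (c), we are in the setting of Section~\ref{sec-fraction}, and $I=Q/P_0$ by Lemma~\ref{lem-kernel}(i). By induction, $A/Q$ is a maximal order. So $S[d^{-1}]$ is a maximal order by (M3), and $S$ is one by Proposition~\ref{prop-key}.

Since $S$ embeds in $(A/Q)[y^{\pm1};\sigma]$, we have $g\le\gkdim(A/Q)+1$. The inductive bound for $Q$ therefore gives $\pd_A(A/Q)\le c+1$. From the exact sequence $0\to I\to B\to A/Q\to0$, we get $\pd_AI\le c$. Twisting by an automorphism of $A$ does not change projective dimension. So the module $U$ of Lemma~\ref{lem-kernel}(ii) has $\pd_AU\le c$. Finally, $\overline P\cong U\otimes_BC\cong U\otimes_AR_k$, whence $\pd_{R_k}\overline P\le c$.
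\end{proof}

\section{Torus-invariant prime factors are maximal orders}

Now let $R$ be a quantum nilpotent algebra. The arguments in the next proof go back to \cite{gle} and \cite{cau1}. We give them in full, in the form that we need.

\begin{proposition}\label{prop-qna}
The sets of $\ch$-primes of the algebras $R_k$ form an admissible family. Moreover, if $P$ is of type (c) and $Q=\lc(P)$, then $Q\supsetneq P_0$, $\delta(A)\not\subseteq P_0$ and
\begin{equation}\label{eq-theta}
PR_k[x^{-1}]=\theta\Big(\bigoplus_{l\in\mathbb Z}Qy^l\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be an $\ch$-prime of $R_k$, and write $h=h_k$ and $\lambda=\lambda_k$. By (Q1), $P$ is completely prime, so $P_0$ is an $\ch$-prime of $A$. It is stable under $\sigma=h|_A$. It is also stable under $\delta$, because $\delta(a)=xa-\sigma(a)x$. Assume that $P$ is not of type (a) or (b), so that $\overline P\ne0$ and $x\notin P$.

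We first show that $d\in F:=\Fract B$. The ring $F[x;\sigma,\delta]$ is the localisation of $C$ at the nonzero elements of $B$. The automorphism $h$ extends to it, and $\sigma\delta=\lambda\delta\sigma$ on $F$. By (M4), $\overline P$ extends to a nonzero, $h$-stable, completely prime ideal $\fp$ of this ring. Let
\[
p=x^l+cx^{l-1}+\cdots\qquad(l\ge1)
\]
be the monic element of least degree in $\fp$. Minimality of the degree gives $h(p)=\lambda^lp$ and $pb=\sigma^l(b)p$ for all $b\in F$. Comparing coefficients of $x^{l-1}$, we obtain $\sigma(c)=\lambda c$ and
\[
(l)_\lambda\,\delta\sigma^{l-1}(b)+c\,\sigma^{l-1}(b)=\sigma^l(b)\,c.
\]
Put $z=x+c/(l)_\lambda$. These equations say that $h(z)=\lambda z$ and that $zb=\sigma(b)z$ for all $b\in F$.

Write $p=\sum_{i\le l}c_iz^i$. From $h(p)=\lambda^lp$ we get $\sigma(c_i)=\lambda^{l-i}c_i$, and so
\[
zp-pz=p'z,\qquad\text{where } p'=\sum_{i<l}(\lambda^{l-i}-1)c_iz^i.
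\]
Suppose that $z\notin\fp$. Then $p'\in\fp$, so $p'=0$. As $\lambda$ is not a root of unity, this forces $p=z^l$, and hence $z\in\fp$, a contradiction. Thus $z\in\fp$ and $d=-c/(l)_\lambda\in F$.

Next, $P'=\theta^{-1}(PR_k[x^{-1}])$ is an $\ch$-invariant completely prime ideal of $A[y^{\pm1};\sigma]$, by (Q2) and (M4). The automorphism $u\mapsto y^{-1}h(u)y$ preserves $P'$ and acts on $Ay^i$ as the scalar $\lambda^i$. These scalars are distinct, so $P'=\bigoplus_iQy^i$, where $Q=P'\cap A$ is an $\ch$-prime of $A$. This gives \eqref{eq-theta}, and an isomorphism $S[d^{-1}]\cong(A/Q)[y^{\pm1};\sigma]$.

We have $R_k[x^{-1}]=\bigoplus_{i\in\mathbb Z}Ax^i$, and $\theta(a)\in a+\sum_{i<0}Ax^i$ for $a\in A$. Also $PR_k[x^{-1}]=\bigcup_iPx^{-i}$. So \eqref{eq-theta} shows that $Q=\lc(P)$, and $P$ is of type (c).

Since $\overline P\neq0$, we have $Q\supsetneq P_0$. If $\delta(A)\subseteq P_0$, then $\theta(a)-a\in PR_k[x^{-1}]$ for all $a\in A$. In that case \eqref{eq-theta} would give $Q\subseteq PR_k[x^{-1}]\cap A=P_0$, which is impossible.
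\end{proof}

\begin{theorem}\label{thm-qna}
Let $R$ be a quantum nilpotent algebra over any field, and let $P$ be an $\ch$-prime of $R$. Then $R/P$ is a maximal order and a Cohen-Macaulay $R$-module. If $R$ is graded with its generators homogeneous of positive degree, and $P$ is graded, then $R/P$ is AS-Cohen-Macaulay.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-qna} and \ref{prop-adm}.
\end{proof}

\begin{remark}
The theorem applies to the quantum Schubert cell algebras $U^{\pm}[w]$, for any symmetrisable Kac-Moody algebra, any Weyl group element $w$ and any $q$ that is not a root of unity. These are quantum nilpotent algebras, see \cite{ly} and \cite{gy}. Their $\ch$-prime factors are the quantum analogues of the intersections of a Schubert cell with opposite Schubert varieties.
\end{remark}

\begin{remark}
The theorem fails for primes that are not invariant. Let $q$ be a non-root of unity, and let $R=K[u,v][w;\sigma]$ with $\sigma(u)=q^3u$ and $\sigma(v)=q^2v$. The factor of this quantum nilpotent algebra by $u^2-v^3$ is the domain $K[s^2,s^3][w;\sigma]$, where $\sigma(s)=qs$. Its ideal $s^2K[s][w;\sigma]$ is stable under left multiplication by $s$, so it is not a maximal order.
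\end{remark}

\section{Specialising the parameter in quantum matrices}\label{sec-spec}

From now on, $K$ is any field, $q$ is any element of $K^*$, and $R=\oqm$. We construct an admissible family for $R$ by specialising from a transcendental parameter. Integral forms of the $\ch$-primes were used for a different purpose in \cite{lln}.

Let $t$ be an indeterminate, let $\pi=t-q$, and let $D$ be the discrete valuation ring $K[t]_{(\pi)}$. Set $\wt R={\mathcal O}_t(M_{mn}(K(t)))$, a quantum nilpotent algebra over $K(t)$. Let $\bR$ be the $D$-subalgebra of $\wt R$ generated by the $x_{ij}$. The ordered monomials form a $D$-basis of $\bR$, and $\bR/\pi\bR=R$. The same statements hold for $\wt R_k$, $\bR_k$ and $R_k$.

Grade these algebras by $\mathbb Z^m\oplus\mathbb Z^n$, with $\deg x_{ij}=(e_i,e_j)$. The $\ch$-primes of $\wt R_k$ are graded ideals. For such a prime $\wt P$, set $\bP=\wt P\cap\bR_k$. The image $P$ of $\bP$ in $R_k$ is the \emph{specialisation} of $\wt P$. The homogeneous components of $\bR_k/\bP$ are finitely generated and torsionfree over $D$, hence free. Consequently,
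\begin{equation}\label{eq-flat}
\text{$P$ and $\wt P$ have the same dimension in each degree.}
\end{equation}
We use tildes, bold letters and plain letters in this way throughout. In particular, $P_0$ denotes the specialisation of $\wt P_0=\wt P\cap\wt A$. That it equals $P\cap A$ is part of what has to be proved.

Fix $k$, and let $x=x_{rs}$ be the $k$-th generator. If $i<r$ and $j<s$, then $\sigma(x_{ij})=x_{ij}$ and $\delta(x_{ij})=-(t-t^{-1})x_{is}x_{rj}$. All other generators of $\wt A$ are killed by $\delta$.

\begin{lemma}\label{lem-integral}
The powers of $x$ form an Ore set in $\bR_k$, and $\theta$ restricts to an isomorphism $\bA[y^{\pm1};\sigma]\to\bR_k[x^{-1}]$.
\end{lemma}

\begin{proof}
For $a\in\bA$, we have
\[
x^{-1}a=\sigma^{-1}(a)x^{-1}-x^{-1}\delta\sigma^{-1}(a)x^{-1},\qquad
ax^{-1}=x^{-1}\sigma(a)+x^{-1}\delta(a)x^{-1}.
\]
Both $\delta$ and $\delta\sigma^{-1}$ preserve $\bA$ and are locally nilpotent. Iterating these identities gives the Ore conditions.

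By (Q2), with $\lambda=t^{-2}$, we have $\theta(x_{ij})=x_{ij}-tx_{is}x_{rj}x^{-1}$ for $i<r$ and $j<s$. The other generators of $\bA$, including $x_{is}$ and $x_{rj}$, are fixed by $\theta$. So the image of $\bA[y^{\pm1};\sigma]$ is the subring generated by $\bR_k$ and $x^{-1}$.
\end{proof}

Let $\langle\ ,\ \rangle$ be the standard scalar product on $\mathbb Z^m\oplus\mathbb Z^n$.

\begin{lemma}\label{lem-commute}
If $a,w\in\bR$ are homogeneous, then $aw-t^{\langle\deg a,\deg w\rangle}wa\in(t^2-1)\bR$.
\end{lemma}

\begin{proof}
For two generators, the exponent is $2$ if they are equal, $1$ if they are distinct and share a row or a column, and $0$ otherwise. In each case the claim follows from the defining relations. It extends to monomials because the exponent is bilinear, and then to homogeneous elements by linearity.
\end{proof}

Let $\wt P$ be an $\ch$-prime of $\wt R_k$ of type (c). We have $\wt Q=\lc(\wt P)$ and $d\in\wt F:=\Fract\wt B$. Set $\bB=\bA/\bP_0$, and \emph{assume that $B=\bB/\pi\bB=A/P_0$ is a domain}. As $\bB$ is $D$-free, the $\pi$-adic order is then a valuation $v$ on $\bB$. It extends to $\wt F$ by $v(a^{-1}b)=v(b)-v(a)$.

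Let $\co=\{f\in\wt F\mid v(f)\ge0\}$. Each element of $\co$ has the form $a^{-1}b$ with $a,b\in\bB$ and $v(a)=0$. It follows that
\[
\co/\pi\co=\Fract B,\qquad\text{and also}\qquad\co\cap\wt B=\bB.
\]

\begin{lemma}\label{lem-unit}
In this situation $v(d)=0$, and the residue $\overline d\in\Fract B$ does not belong to $B$.
\end{lemma}

\begin{proof}
The graded ideal $\wt P/\wt P_0\wt R_k$ of $\wt B[x;\sigma,\delta]$ meets $\wt B$ trivially and contains a polynomial of degree one in $x$. So it contains a homogeneous polynomial of degree one in $x$. After rescaling, this gives
\[
d=\pi^ea^{-1}b,
\]
where $a,b\in\bB$ are homogeneous, $v(a)=v(b)=0$, $\deg b=\deg a+\deg x$ and $e=v(d)$.

We show that $e\geq0$. As $\wt Q\supsetneq\wt P_0$, we can choose $c\in\bQ$ whose image in $\bB$ has valuation zero. By \eqref{eq-theta} and Lemma~\ref{lem-integral}, $\theta(c)x^l\in\bP$ for some $l\geq1$. Hence $cd^l\in\sum_{i<l}\bB d^i$. If $e<0$, taking valuations gives $le\ge(l-1)e$, which is false.

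Now suppose that $e>0$. Let $w=x_{ij}$, with $i<r$ and $j<s$. Then $\langle\deg x,\deg w\rangle=0$, so $\langle\deg a,\deg w\rangle=\langle\deg b,\deg w\rangle$. As $a$ is a unit of $\co$, Lemma~\ref{lem-commute} shows that $a^{-1}b$ commutes with $w$ modulo $(t^2-1)\co$. Therefore, in $\wt F$,
\[
(t-t^{-1})x_{is}x_{rj}=wd-dw\in\pi^e(t^2-1)\co.
\]
Thus $x_{is}x_{rj}\in\pi\co$, and one of $x_{is},x_{rj}$ lies in $\pi\bB$. The homogeneous component of $\bB$ that contains a given generator is the cyclic $D$-module spanned by that generator. By Nakayama's lemma, a generator that lies in $\pi\bB$ is therefore zero in $\bB$. So $x_{is}x_{rj}\in\wt P_0$ for all $i<r$ and $j<s$. This implies $\delta(\wt A)\subseteq\wt P_0$, contrary to Proposition~\ref{prop-qna}. Hence $e=0$.

Finally, $\overline a\,\overline d=\overline b$, with $\overline a$ and $\overline b$ nonzero and homogeneous in the graded domain $B$. If $\overline d$ were in $B$, it would be nonzero and homogeneous of degree $\deg x_{rs}$. But $A$ contains no monomial of this degree.
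\end{proof}

\begin{proposition}\label{prop-spec}
Let $\cs_k$ be the set of specialisations of the $\ch$-primes of $\wt R_k$. Then $(\cs_k)$ is an admissible family for $R$.
\end{proposition}

\begin{proof}
We argue by induction on $k$, starting from $\cs_0=\{0\}$. Assume that $\cs_0,\dots,\cs_{k-1}$ form an admissible family for $A=R_{k-1}$. By Proposition~\ref{prop-adm}, the factor of $A$ by each member of $\cs_{k-1}$ is a domain and a maximal order. Let $\wt P$ be an $\ch$-prime of $\wt R_k$. The ideal $P_0\in\cs_{k-1}$ is stable under $\sigma$ and $\delta$, because $\bP_0$ is.

If $\wt P$ is of type (a), then $\wt P=\bigoplus_{i\ge0}\wt P_0x^i$. If it is of type (b), then $\wt P=\wt P_0\oplus\bigoplus_{i\ge1}\wt Ax^i$. These descriptions specialise coefficient by coefficient. So $P\cap A=P_0$, and $R_k/P$ is the domain $B[x;\sigma,\delta]$ or $B$ respectively, as required.

Suppose that $\wt P$ is of type (c). By Lemma~\ref{lem-unit}, sending $x$ to $d$ defines a homomorphism $\bR_k\to\co$, and its kernel is $\bP$. Reduction modulo $\pi$ gives a homomorphism $R_k\to\Fract B$ that sends $x$ to $\overline d\neq0$. Its kernel $P'$ is completely prime, and
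\[
P_0R_k\subseteq P\subseteq P',\qquad P'\cap A=P_0.
\]
Section~\ref{sec-fraction} applies to $B$ and $\overline d$. Put $I=\{b\in B\mid b\overline d\in B\}$.

We claim that $P=P'$. Let $c\in\bQ$. By Theorem~\ref{thm-qna}, $\wt B$ is a maximal order, so Lemma~\ref{lem-kernel}(i) gives $cd\in\wt B$. Hence $cd\in\wt B\cap\co=\bB$, and there is $c'\in\bA$ with $cx-c'\in\bP$. Reducing modulo $\pi$, we see that $Q/P_0\subseteq I$ and that
\begin{equation}\label{eq-linear}
bx-b\overline d\in P/P_0R_k\qquad\text{for all } b\in Q/P_0.
\end{equation}
The ideal $Q/P_0$ of $B$ is prime, since $Q\in\cs_{k-1}$, and it is nonzero by \eqref{eq-flat}. As $\overline d\notin B$, Lemma~\ref{lem-identify} gives $I=Q/P_0$. By Lemma~\ref{lem-kernel}(i), the elements in \eqref{eq-linear} then generate $P'/P_0R_k$. This proves the claim. It also shows that $\lc(P)=Q$, which is graded and so is $\sigma$-stable.

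It remains to identify the localisation. We have $\wt P\wt R_k[x^{-1}]\cap\bR_k[x^{-1}]=\bP\bR_k[x^{-1}]$. So \eqref{eq-theta} and Lemma~\ref{lem-integral} give
\[
(\bR_k/\bP)[x^{-1}]\cong(\bA/\bQ)[y^{\pm1};\sigma]
\]
as $D$-algebras. The Ore conditions pass to factor rings, and reduction modulo $\pi$ yields $(R_k/P)[\overline d^{\,-1}]\cong(A/Q)[y^{\pm1};\sigma]$. Thus $P$ is of type (c).
\end{proof}

\section{Quantum rings of totally nonnegative cells are maximal orders}

Let $X$ be a totally nonnegative real $m\times n$ matrix. Let $\Pi_X$ be the set of quantum minors whose classical counterparts vanish at $X$, and let $I_X$ be the ideal of $\oqm$ generated by $\Pi_X$. By (Q3), there is an $\ch$-prime $\wt P$ of $\wt R$ whose set of quantum minors is exactly $\Pi_X$.

\begin{lemma}\label{lem-generators}
The specialisation $P$ of $\wt P$ is $I_X$.
\end{lemma}

\begin{proof}
Quantum minors lie in $\bR$, so $I_X\subseteq P$. Fix a degree, and let $\mu$ be the leading monomial of an element of $\wt P$ of that degree. By (Q4), there are $\Delta\in\Pi_X$ and an ordered monomial $\nu$ such that $\Delta\nu$ has leading monomial $\mu$.

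The coefficients of $\Delta$ are powers of $-t$, and the leading coefficient of a product of two ordered monomials is a power of $t$. So the leading coefficient of $\Delta\nu\in\bR$ is a unit of $D$. Choose one such product for each $\mu$. The images of these products in $R$ lie in $I_X$ and have distinct leading monomials, so they are linearly independent. Their number is the dimension of $\wt P$ in the given degree. By \eqref{eq-flat}, $I_X=P$.
\end{proof}

\begin{theorem}\label{thm-tnn}
Let $K$ be any field, let $q\in K^*$, and let $X$ be a totally nonnegative real $m\times n$ matrix. Then $\oqm/I_X$ is a domain and a maximal order, and it is AS-Cohen-Macaulay. Its Hilbert series does not depend on $q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-generators} and Proposition~\ref{prop-spec}, $I_X$ belongs to an admissible family. In particular, it is completely prime. Proposition~\ref{prop-adm} shows that the factor is a maximal order and a Cohen-Macaulay module. It is graded by total degree, and so is AS-Cohen-Macaulay. The last statement follows from \eqref{eq-flat}, as $\wt P$ does not depend on $q$.
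\end{proof}

For a quantum minor $\gamma$, let $\Pi_\gamma$ be the set of quantum minors that are not greater than or equal to $\gamma$ in the standard partial order. By definition, $\oqm_\gamma$ is the factor of $\oqm$ by the ideal that $\Pi_\gamma$ generates.

\begin{corollary}\label{cor-gamma}
Each set $\Pi_\gamma$ has the form $\Pi_X$. Thus Theorem~\ref{thm-tnn} includes the theorem of \cite{lr-gen} that $\oqm_\gamma$ is a maximal order for all $K$ and all $q\in K^*$.
\end{corollary}

\begin{proof}
The ideal of $\wt R$ generated by $\Pi_\gamma$ is $\ch$-invariant, and it is completely prime by \cite[Proposition 4.3]{lr-qsch}. The factor is an algebra with a straightening law on the remaining quantum minors \cite[Theorem 3.5.3 and Corollary 1.2.6]{lr-qasl}, so none of these lies in the ideal. Now apply (Q3).
\end{proof}

\begin{remark}
We finish by describing the scope of the two theorems for quantum matrices. When $q$ is not a root of unity, the ideals $I_X$ are all of the $\ch$-primes, by (Q3) and (Q4). So every torus-invariant prime factor of $\oqm$ is an AS-Cohen-Macaulay maximal order.

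For arbitrary $q$, the conclusion holds for the ideals $I_X$, but it need not hold for every invariant completely prime ideal. For example, take $K=\mathbb C$, $q=1$ and $m=n=3$. The polynomial
\[
x_{11}x_{22}x_{33}(x_{12}x_{23}x_{31})^2-(x_{13}x_{21}x_{32})^3
\]
is an irreducible $\ch$-eigenvector. Its hypersurface is singular along the divisor $x_{12}=x_{13}=0$, and so is not normal.

For other quantum nilpotent algebras, Proposition~\ref{prop-adm} is still available at roots of unity, but we have not constructed the admissible families there.
\end{remark}

\end{document}
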